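\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Optimal critical parameters for the synchronisation of coupled maps in dense cyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of identical chaotic maps can synchronise stably only if the maps' Lyapunov exponent lies below a critical value set by the graph. Gancio and Rubido computed this value for two families of cyclic (circulant) graphs, where it stays bounded as the size $N$ grows at a fixed link density $\rho$. Here, we optimise it over all cyclic graphs. For every $0<\rho<1$, and along all sizes $N$, the optimum is $\frac12\log[\rho N/(1-\rho)]+o(1)$. No regular graph does asymptotically better, and random regular graphs fall short by $\log 2$. This follows from a description of the spectra that dense cyclic graphs can have: every compactly supported distribution with mean $0$ and variance $\rho(1-\rho)$ is the limit of their centred and rescaled Laplacian eigenvalues, with no outliers. We deduce all attainable limits of the rescaled Fiedler and maximum eigenvalues, the corresponding critical couplings, the optimal eigenratio, and the critical link density for strongly chaotic maps. The proof superposes quadratic phases twisted by Dirichlet characters and rounds the result to a graph.
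\end{abstract}
\maketitle

\section*{Introduction}
Coupled Map Lattices (CMLs) are among the simplest systems in which local chaos competes with spatial diffusion \cite{Kaneko}. When diffusion wins, the maps follow a common trajectory, which is known as complete synchronisation. The Master Stability Function \cite{Pecora,Barahona} reduces the linear stability of this state to a comparison between the map's Lyapunov exponent, $\chi_{dyn}$, and the extreme eigenvalues of the graph's Laplacian \cite{Jost}. Hence, each graph has a largest exponent that it can synchronise, $\chi_{dyn}^{max}$.

Gancio and Rubido \cite{GR} expressed $\chi_{dyn}^{max}$ and the critical coupling of a regular graph in terms of two eigenvalues, and evaluated them for $k$-cycles and $k$-M\"obius ladders. For large $k$-cycles of link density $\rho$, they found $\chi_{dyn}^{max}\to-\log\mathrm{sinc}(\pi\rho)$, where $\mathrm{sinc}(x)=\sin(x)/x$. They also showed that cyclic graphs with equal degree can behave very differently. This leaves open which critical parameters cyclic graphs can have, and which ones are the best.

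For sparse networks, such questions lead to expanders and Ramanujan graphs \cite{Donetti,Medvedev,Ma}. For dense ones, the obstruction is the classical trace bound, which forces a non-trivial adjacency eigenvalue of modulus at least about $\sqrt{\rho(1-\rho)N}$ \cite{KS}. Random regular graphs miss this bound by a factor of $2$ \cite{He}. For cyclic graphs, Spencer's discrepancy theorem \cite{Spencer} gives the order $\sqrt N$, but not the constant. To our knowledge, cyclic graphs attaining the constant were only known at $\rho=1/2$, the standard example being the Paley graphs. These are also the only strongly regular cyclic graphs, apart from unions of cliques and their complements \cite{Bridges,MaSL}.

A closely related problem was settled recently: polynomials with $N$ coefficients $\pm1$ can have modulus $(1+o(1))\sqrt N$ on the whole unit circle \cite{OpenAI}. This does not provide undirected cyclic graphs, whose coefficients must be symmetric. Symmetric $\pm1$ polynomials cannot be flat in this sense \cite{Erdelyi}. A graph, however, only samples its polynomial at the $N$-th roots of unity, where the (real) values may jump from one sample to the next.

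Here, we show that dense cyclic graphs obey no spectral constraint on the scale $\sqrt N$ other than the two trace identities. We prescribe the density, the limiting eigenvalue distribution and its two edges, and realise them for all large sizes. This yields the optimal critical parameters at every density. The derivations are in the Appendix.

\section*{Methods and Model}
\subsection*{Coupled Maps and their Transverse Exponents}
We use the model of Ref.~\cite{GR}. Let $N$ copies of a map $f$ be coupled in a simple, undirected, $k$-regular graph with adjacency matrix $\mathbf A$ and Laplacian $\mathbf L=k\mathbf I-\mathbf A$,
\begin{equation}
 x^{(i)}_{t+1}=f\big(x^{(i)}_t\big)-\frac{\epsilon}{k}\sum_{j=1}^N L_{ij}\,f\big(x^{(j)}_t\big),\qquad 0\le\epsilon\le1 .
\end{equation}
Let $\lambda_0=0$ be the eigenvalue of the uniform mode, and let $\lambda_F$ and $\lambda_M$ be the smallest and largest of the remaining ones, $\lambda_1,\dots,\lambda_{N-1}$. Linearising about a synchronous orbit gives the transverse exponents
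\begin{equation}\label{eq_CLE}
 \chi_n=\chi_{dyn}+\log\left|1-\epsilon\lambda_n/k\right|,\qquad n=1,\dots,N-1,
\end{equation}
and we call the synchronisation stable when all of them are negative. Some $\epsilon$ achieves this if and only if $\chi_{dyn}<\chi_{dyn}^{max}$, where
\begin{equation}\label{eq_chimax}
 \exp(-\chi_{dyn}^{max})=\min_{0\le\epsilon\le1}\max_{n>0}\left|1-\epsilon\frac{\lambda_n}{k}\right|
 =\max\left\{1-\frac{\lambda_F}{k},\ \frac{\lambda_M-\lambda_F}{\lambda_M+\lambda_F}\right\}.
\end{equation}
The first term is the larger one when $\lambda_F+\lambda_M<2k$, and the second when $\lambda_F+\lambda_M>2k$. These are the two stability classes of Ref.~\cite{GR}. In both, stability sets in at $\epsilon^{(c)}=[1-\exp(-\chi_{dyn})]\,k/\lambda_F$.

\subsection*{Cyclic Graphs and their Rescaled Spectra}
A cyclic graph has the nodes $\Z_N=\Z/N\Z$ and links $x$ to $y$ when $x-y\in S$. Here $S=-S$, $0\notin S$ and $|S|=k$, which is possible whenever $k<N$ and $kN$ is even. We write $e(t)=\exp(2\pi\mathrm i t)$ and $\widehat h(n)=\sum_{x\in\Z_N}h(x)e(-nx/N)$, so that $\lambda_n=k-\widehat{1_S}(n)$.

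We take $N\to\infty$ with $k/N\to\rho\in(0,1)$. For any regular graph, we define
\begin{equation}\label{eq_mu}
 \mu_n=\frac{k-\lambda_n}{\sqrt N},\qquad
 \alpha_N=\frac{k-\lambda_F}{\sqrt N},\qquad
 \beta_N=\frac{\lambda_M-k}{\sqrt N},\qquad \sigma^2=\rho(1-\rho).
\end{equation}
Thus, $[-\beta_N,\alpha_N]$ is the smallest interval containing $\mu_1,\dots,\mu_{N-1}$.

\section*{Results}
We first recall the limits that hold for all regular graphs. We then state our main result, which says that cyclic graphs realise everything these limits allow, and derive the optimal critical parameters from it.

\subsection*{Stability Limits for Generic Regular Graphs}
The traces of $\mathbf L$ and $\mathbf L^2$ give $\sum_n\lambda_n=Nk$ and $\sum_n\lambda_n^2=Nk(k+1)$. Therefore, for any real $\epsilon$,
\begin{equation}\label{eq_avg}
 \frac1{N-1}\sum_{n>0}\left(1-\epsilon\frac{\lambda_n}{k}\right)^2
 =1-\frac{N}{N-1}\left(2\epsilon-\frac{k+1}{k}\epsilon^2\right)\ge\frac{N-1-k}{(k+1)(N-1)} .
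\end{equation}
With Eq.~(\ref{eq_chimax}), this is the trace bound written as a limit to the synchronisable chaoticity,
\begin{equation}\label{eq_upper}
 \chi_{dyn}^{max}\le\frac12\log\frac{(k+1)(N-1)}{N-1-k}=\frac12\log\frac{\rho N}{1-\rho}+o(1).
\end{equation}
The same traces give
\begin{equation}\label{eq_moments}
 \frac1{N-1}\sum_{n>0}\mu_n\to0,\qquad \frac1{N-1}\sum_{n>0}\mu_n^2\to\sigma^2 .
\end{equation}
Hence, if the $\mu_n$ stay bounded and their distribution converges, the limit has mean $0$ and variance $\sigma^2$. Moreover, if $(\alpha_N,\beta_N)$ has a finite limit $(\alpha,\beta)$, then $\alpha,\beta\ge0$, and averaging $(\alpha_N-\mu_n)(\mu_n+\beta_N)\ge0$ over $n$ gives
\begin{equation}\label{eq_region}
 \alpha>0,\qquad\beta>0,\qquad\alpha\beta\ge\sigma^2 .
\end{equation}

\subsection*{Attainable Spectra of Cyclic Graphs}
Our main result is the converse of Eq.~(\ref{eq_moments}).

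\medskip\noindent\textbf{Theorem.} \emph{Let $0<\rho<1$, and let $\nu$ be a compactly supported probability distribution with mean $0$ and variance $\rho(1-\rho)$. Let $-\beta$ and $\alpha$ be the smallest and largest points of its support. For any degrees $k=k(N)$ with $kN$ even and $k/N\to\rho$, there are cyclic graphs with $N$ nodes and degree $k$ such that, as $N\to\infty$ through all integers, the empirical distribution of $\mu_1,\dots,\mu_{N-1}$ converges weakly to $\nu$, and}
\begin{equation}\label{eq_edges}
 \lambda_F=k-(\alpha+o(1))\sqrt N,\qquad \lambda_M=k+(\beta+o(1))\sqrt N .
\end{equation}

The difficulty is to control a function and its Fourier transform at once. We start from two trigonometric polynomials, $F$ and $G$, whose values are distributed approximately like $1_S-\rho$ and like $\nu$, respectively. We then superpose waves indexed by pairs $(a,b)$, where $a$ is a frequency of $F$ and $b$ is a frequency of $G$. Each wave occupies an arc of positions labelled by $b$, and its transform occupies an arc of modes labelled by $a$. The waves sharing a position add up to a copy of $F$, and those sharing a mode have the right amplitudes to add up to a copy of $G$. Their phases are then corrected by Dirichlet characters, whose Gauss sums act on the modes without spoiling the copies of $F$. The outcome is nearly an indicator function, and we round it to one.

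\subsection*{Critical Parameters of Optimal Cyclic Graphs}
\subsubsection*{Results for the maximum chaoticity.}
Let $\nu$ give mass $1/2$ to each of $\pm\sigma$. Equations~(\ref{eq_chimax}) and (\ref{eq_edges}) give $\exp(-\chi_{dyn}^{max})=(\sigma+o(1))/(\rho\sqrt N)$, which matches Eq.~(\ref{eq_upper}). Consequently, the \emph{maximum chaoticity that can be synchronised at link density $\rho$} is
\begin{equation}\label{eq_opt}
 \max_{\text{cyclic graphs}}\chi_{dyn}^{max}=\frac12\log\frac{\rho N}{1-\rho}+o(1),
\end{equation}
and the maximum over all regular graphs has the same expansion. By comparison, $\chi_{dyn}^{max}$ stays bounded for $k$-cycles and $k$-M\"obius ladders \cite{GR}. Random regular graphs have $\alpha=\beta=2\sigma$ (by Ref.~\cite{He}, taking complements if $\rho>1/2$), so they lie $\log2$ below the optimum.

For a fixed map, Eq.~(\ref{eq_opt}) gives the \emph{fastest contraction towards the synchronisation manifold}. By Eq.~(\ref{eq_CLE}), the least possible value of $\max_{n>0}\chi_n$ is $\chi_{dyn}-\frac12\log[\rho N/(1-\rho)]+o(1)$, and our graphs attain it at $\epsilon=1$. They also attain the \emph{optimal eigenratio},
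\begin{equation}\label{eq_ratio}
 \min\frac{\lambda_M}{\lambda_F}=1+(2+o(1))\sqrt{\frac{1-\rho}{\rho N}},
\end{equation}
where the lower bound is Eq.~(\ref{eq_avg}) at $\epsilon=2k/(\lambda_F+\lambda_M)$.

\subsubsection*{Results for the stability classes and the coupling strength.}
Given $(\alpha,\beta)$ as in Eq.~(\ref{eq_region}), let $\nu$ have mass $\sigma^2/[\alpha(\alpha+\beta)]$ at $\alpha$, mass $\sigma^2/[\beta(\alpha+\beta)]$ at $-\beta$, and the remaining mass, $1-\sigma^2/(\alpha\beta)$, at $0$. The Theorem applies, so \emph{Eq.~(\ref{eq_region}) is exactly the set of finite limits of $(\alpha_N,\beta_N)$ for cyclic graphs}. The corresponding critical parameters are
\begin{equation}\label{eq_family}
 \chi_{dyn}^{max}=\log\frac{\rho\sqrt N}{\max\{\alpha,(\alpha+\beta)/2\}}+o(1),\qquad
 \epsilon^{(c)}=\left[1-\exp(-\chi_{dyn})\right]\left(1+\frac{\alpha+o(1)}{\rho\sqrt N}\right).
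\end{equation}
Since $\lambda_F+\lambda_M-2k=(\beta-\alpha+o(1))\sqrt N$, \emph{both stability classes contain cyclic graphs at every density}. This contrasts with the two families of Ref.~\cite{GR}, each of which falls into one class in the infinite-size limit. The maximum in Eq.~(\ref{eq_family}) is at least $\sqrt{\alpha\beta}\ge\sigma$, and it equals $\sigma$ only for $\alpha=\beta=\sigma$. Hence, on this scale, the optimal graphs lie on the boundary between the classes.

\subsubsection*{Results for the link density.}
Rearranging Eq.~(\ref{eq_upper}), stability in a regular graph requires
$$\frac{k}{N-1}>\frac{\exp(2\chi_{dyn})-1}{N-1+\exp(2\chi_{dyn})}.$$
Consider strongly chaotic maps, such that $\exp(2\chi_{dyn})/N\to c\in(0,\infty)$. By Eq.~(\ref{eq_opt}), any fixed $\rho>c/(1+c)$ suffices for large $N$. Therefore, the \emph{minimum link density of a cyclic graph that synchronises these maps} is
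\begin{equation}\label{eq_rhoc}
 \rho_c=\frac{\exp(2\chi_{dyn})}{N+\exp(2\chi_{dyn})}+o(1).
\end{equation}
For the same maps, $k$-cycles need $\rho\to1$.

\section*{Conclusions}
We have determined the limiting spectra of dense cyclic graphs whose non-trivial eigenvalues are within $O(\sqrt N)$ of the degree. This extends the critical parameters of Ref.~\cite{GR} from two families to the optimum over all cyclic graphs. We obtained the maximum chaoticity [Eq.~(\ref{eq_opt})], the best eigenratio [Eq.~(\ref{eq_ratio})], the attainable extreme eigenvalues and couplings [Eqs.~(\ref{eq_region}) and (\ref{eq_family})], and the critical density [Eq.~(\ref{eq_rhoc})]. In each case, \emph{imposing cyclic symmetry has no asymptotic cost}. Taking $\nu$ with two atoms also shows that cyclic graphs can be approximately strongly regular at any density, although the exact examples are so rare.

Several of our tools come from earlier work. The auxiliary polynomials, their spreading by quadratic phases, the packing of arcs and the final rounding are adapted from the construction of flat polynomials \cite{Kahane,OpenAI}. We prove the versions that we need, but claim no novelty for these ideas. Schmidt \cite{Schmidt} combined Gauss sums of controlled phase with Spencer's theorem to construct asymptotically optimal Boolean functions. The independence of Gauss sums over finite fields is due to Katz and Rojas-Le\'on \cite{Katz,Rojas}, and we use an elementary analogue modulo a prime squared. What we add is the two-sided superposition, which keeps the function real and even while prescribing the signed values of its transform.

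Our results concern linear stability at a fixed density. The proof gives existence, with no useful rate for the $o(1)$ terms, so it does not address small lattices or densities that vanish at a prescribed rate. In particular, it does not determine the sparsest cyclic graph that synchronises a fixed map.

\section*{Appendix}
Let $\T=\R/\Z$. The law of a function on $\T^m$ is taken under the uniform measure. The distance between two laws is the Wasserstein distance, i.e., the $L^1$ distance between their distribution functions. It is at most $\mathbb E|X-Y|$ for any variables $X,Y$ with these laws, and it metrises weak convergence on a bounded interval.

We fix a small $\delta>0$. Constants in bounds such as $O(\delta)$ depend only on $\rho$ and $\nu$. Error terms that vanish as another parameter grows may depend on everything chosen before it. A \emph{cutoff} is a smooth function $\phi:\R\to[0,1]$ with compact support in $(-1/2,1/2)$.

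We call a finite set $\cA=-\cA\subset\Z^m$ \emph{admissible} if it has at least four elements, each with coprime coordinates. Two of its vectors are then parallel only if they are equal or opposite. We write $\cA_+$ for a choice of one vector from each pair $\pm a$.

\subsection*{Quadratic phases -- Fourier transform}
\emph{For a cutoff $\phi$, real $|\kappa|\ge1$ and real $\tau$,}
\begin{equation}\label{eq_sp}
 \int\phi(t)\,e\!\left(\tfrac12\kappa t^2-\kappa\tau t\right)dt
 =\frac{e\!\left(\frac18\sgn\kappa-\frac12\kappa\tau^2\right)}{\sqrt{|\kappa|}}\,\big[\phi(\tau)+R\big],
 \qquad |R|\le\frac{C_\phi}{|\kappa|(1+\tau^2)} .
\end{equation}
To see this, insert $\phi(t)=\int\widehat\phi(\omega)e(\omega t)\,d\omega$ and evaluate the Fresnel integral in $t$ (first with a Gaussian damping factor, which is then removed). This gives the identity with
$$R=\int r(\omega)e(\omega\tau)\,d\omega,\qquad r(\omega)=\widehat\phi(\omega)\left[e(-\omega^2/2\kappa)-1\right].$$
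As $\widehat\phi$ is a Schwartz function, $\|r\|_1+\|r''\|_1=O(1/|\kappa|)$. Two integrations by parts give the bound.

\subsection*{Auxiliary polynomials -- Prescribed values and small coefficients}
\emph{Let $\nu$ have mean $0$, variance $\sigma^2>0$ and support in $[-\beta,\alpha]$. There are an admissible $\cA\subset\Z^m$, a real polynomial $F(z)=\sum_{a\in\cA}F_ae(a\cdot z)$ and a vector $w\in\R^m$ with the following properties. The values of $F$ lie in $(1-\delta)[-\beta,\alpha]$, its law is within $O(\delta)$ of $\nu$, and}
\begin{equation}\label{eq_profile}
 a\cdot w\ne0,\qquad |F_a|^2\le|a\cdot w|\quad(a\in\cA),\qquad \sum_{a\in\cA}|a\cdot w|=\sigma^2+O(\delta).
\end{equation}

We first match the law. A law with mean zero is a mixture of mean-zero laws on pairs $\{-U_-,U_+\}$ \cite[Ch.~14]{Kallenberg}. Here $U_-\in[0,\beta]$ and $U_+\in[0,\alpha]$, and the two-point law depends continuously on $(U_-,U_+)$. Realise $U_\pm$ as functions of $z_0\in\T$ and replace them by Fej\'er means of high order. They become trigonometric polynomials with the same bounds, and the mixture moves by less than $\delta/2$. Define $Z_0=0$ and
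$$Z_j=Z_{j-1}+\frac{(Z_{j-1}+U_-)(U_+-Z_{j-1})}{\alpha+\beta}\cos(2\pi z_j).$$
Each step is at most the distance to the nearer endpoint, so $Z_j\in[-U_-,U_+]$. For fixed $z_0$ and independent uniform $z_1,z_2,\dots$, this is a bounded martingale. It converges almost surely and its increments tend to zero in $L^2$. Hence, its limit lies in $\{-U_-,U_+\}$ and has mean zero.

For large $j$, the polynomial $F^0=Z_j$ therefore has a law within $\delta$ of $\nu$. Every frequency of the $l$-th increment has $l$-th coordinate $\pm1$. Thus, the set $\cA^0$ of frequencies with $F^0_a\neq0$ consists of vectors with coprime coordinates.

We now spread the coefficients. Choose $w^0$ with $a\cdot w^0\ne0$ on $\cA^0$, and list $\cA^0_+=\{a_1,\dots,a_D\}$. These vectors are pairwise non-parallel, so there are real vectors $v^0_l$ with $a_l\cdot v_l^0=0$ and $a_j\cdot v^0_l\ne0$ for $j\ne l$. Put
$$v_l=v_l^0+\varepsilon t_l\frac{a_l}{|a_l|^2},\qquad
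 t_l=\frac{|F^0_{a_l}|^2}{|a_l\cdot w^0|\prod_{j\ne l}|a_l\cdot v_j^0|}.$$
For small enough $\varepsilon>0$ and all $a\in\cA^0$,
\begin{equation}\label{eq_Pi}
 \Pi_a\equiv\prod_{l=1}^D|a\cdot v_l|=(1+\theta_a)\,\varepsilon\,\frac{|F^0_a|^2}{|a\cdot w^0|},\qquad|\theta_a|\le\delta .
\end{equation}

Take a cutoff with $\int\phi\ge1-\delta/D$. Let $\Omega_\kappa(y)$ be the Fourier series of $\phi(y)e(\kappa y^2/2)$ on $[-1/2,1/2]$, truncated to the frequencies $|n|\le|\kappa|/2$. By Eq.~(\ref{eq_sp}) with $\tau=n/\kappa$, the retained coefficients have modulus at most $(1+o(1))|\kappa|^{-1/2}$ as $|\kappa|\to\infty$. The discarded ones have total modulus $O(|\kappa|^{-1/2})$. For large $\Lambda$, define
$$F(z,y)=(1-2\delta)\sum_{a\in\cA^0}F^0_a\,e(a\cdot z)\prod_{l=1}^D\Omega_{\Lambda a\cdot v_l}(y_l),\qquad
 w=\frac{(w^0,0)}{\varepsilon\Lambda^D}.$$
This polynomial is real because $\Omega_{-\kappa}=\overline{\Omega_\kappa}$. As $\Lambda\to\infty$, it is uniformly within $o(1)$ of
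$$(1-2\delta)\prod_l\phi(y_l)\;F^0\Big(z+\frac\Lambda2\sum_l y_l^2v_l\Big).$$
For each $y$, the last factor has the law of $F^0$. This gives the claimed range and law.

The frequencies $(a,n)$ with $a\in\cA^0$ and $|n_l|\le\Lambda|a\cdot v_l|/2$ form an admissible set $\cA$. There are $(1+o(1))\Lambda^D\Pi_a$ of them for each $a$, and their squared coefficients are at most $(1+o(1))(1-2\delta)^2|F^0_a|^2/(\Lambda^D\Pi_a)$. By Eq.~(\ref{eq_Pi}), this is at most $|(a,n)\cdot w|$ for large $\Lambda$. Also, $\sum_{\cA}|(a,n)\cdot w|=(1+O(\delta))\sum_a|F^0_a|^2=\sigma^2+O(\delta)$. This proves Eq.~(\ref{eq_profile}).

\subsection*{Arcs -- Disjoint packing with linearly related centres}
\emph{Let $\cA\subset\Z^m$ be admissible, and let $\ell_a=\ell_{-a}>0$ satisfy $\sum_{a\in\cA}\ell_a<1$. For every large $P$, there are $u_1,\dots,u_P\in\R^m$ such that the closed arcs of $\T$ with centre $a\cdot u_i$ and length $\ell_a/P$ ($a\in\cA$, $1\le i\le P$) are pairwise disjoint.}

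We use Kahn's form of the Frankl--R\"odl--Pippenger theorem \cite{Kahn}. It states that for each $n$ and $\gamma>0$ there is $\gamma'>0$ with the following property. Suppose that the edges of an $n$-uniform hypergraph have non-negative weights, which total at most $1$ at each vertex and at most $\gamma'$ at each pair of vertices. Then there is a matching whose size is at least $1-\gamma$ times the total weight.

Choose $\theta>0$, a large integer $r$ and integers $c_a$ such that the closed intervals with centres in $c_a+r\Z$ and lengths $(1+\theta)r\ell_a$ are pairwise disjoint. We call these intervals slots, and give the colour $a$ to the integers in $c_a+r\Z$. Fix $\gamma>0$ with $(1-3\gamma)(1+\theta)>1$, and an integer $R\ge4r^2/\gamma$. For large $P$, the prime number theorem gives a prime $q$ with
$$\frac{rP}{1-3\gamma}\le q\le(1+\theta)rP .$$
Split $\{1,\dots,(q-1)/2\}$ into blocks of $R$ consecutive integers, the last one possibly shorter. Colour each block by a copy of the periodic pattern, shifted independently and uniformly modulo $r$. Extend the colouring to $\Z_q$ by giving $-x$ the colour $-a$ when $x$ has the colour $a$. Each non-zero residue has a given colour with probability $1/r$.

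Let $n=|\cA_+|$. Call $u\in\Z_q^m$ good if $a\cdot u$ has the colour $a$ for all $a\in\cA_+$. Let $Y_a(x)$ be the fraction of the solutions of $a\cdot u=x$ for which $a'\cdot u$ has the colour $a'$ for all $a'\in\cA_+\setminus\{a\}$.

For large $q$, the vectors of $\cA_+$ are pairwise linearly independent modulo $q$. Choose $(u,u')$ uniformly subject to $a\cdot u=a\cdot u'$. For distinct $a',a''\in\cA_+$, the residues $(a'\pm a'')\cdot u$ are uniform, and the same holds for $u'$. Given $u$, each $a'\cdot u'$ with $a'\ne a$ is also uniform. Hence, except with probability $O(1/q)$, the $2n-2$ residues $a'\cdot u$ and $a'\cdot u'$ ($a'\neq a$) are non-zero and lie in different blocks, even up to sign. Their colours are then independent. Averaging over $x$ and the colouring gives
$$\mathbb E\,Y_a(x)=r^{1-n}+O(1/q),\qquad \mathbb E\,Y_a(x)^2=r^{2-2n}+O(1/q).$$
Likewise, a uniform $u$ is good with probability $r^{-n}+O(1/q)$. By Chebyshev's inequality, some colouring has at least $(r^{-n}-O(1/q))q^m$ good vectors such that $Y_a(a\cdot u)\le(1+\gamma)r^{1-n}$ for all $a\in\cA_+$.

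For each of these vectors, add the weight $r^{n-1}q^{1-m}/(1+\gamma)$ to the edge $\{a\cdot u:a\in\cA_+\}$. Each vertex receives weight at most $1$. Each pair of vertices receives $O(1/q)$, since it imposes two independent linear equations on $u$. The total weight is at least $(1-\gamma)q/r$ for large $q$. Kahn's theorem gives a matching with at least $(1-2\gamma)q/r$ edges.

Discard the edges that use one of the $r$ residues at either end of a block or of its mirror image. This removes at most $2r(q/R+2)\le\gamma q/r$ edges, so at least $P$ remain. For the corresponding vectors $u$, the residues $a\cdot u$ ($a\in\cA$) are all distinct and their slots lie inside their blocks. These slots are therefore disjoint. Dividing by $q$ gives arcs of length $(1+\theta)r\ell_a/q\ge\ell_a/P$, and we take $u_i=u/q$.

\subsection*{Dirichlet characters -- Gauss sums with prescribed phases}
\emph{Let $\cA$ and $\cB$ be admissible. There is an integer matrix $V$ such that the integers $j_{ab}=a^{\top}Vb$ are non-zero and have the following property. Given unit complex numbers $\omega_{ab}$ for $(a,b)\in\cA_+\times\cB_+$, there are even primitive Dirichlet characters $\psi$ modulo $p^2$ such that}
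\begin{equation}\label{eq_phases}
 \psi(j_{ab})^{j_{ab}}\to\omega_{ab}\qquad\textit{as the prime } p\to\infty .
\end{equation}

The linear forms $V\mapsto a^\top Vb$, with $(a,b)\in\cA_+\times\cB_+$, are pairwise non-proportional. Assign a different large prime to each form. Modulo this prime, some $V$ annihilates that form and none of the others, since the kernel is not covered by a bounded number of proper subspaces. By the Chinese remainder theorem, there is an integer $V$ for which each $j_{ab}$ has a prime factor that divides none of the others. Hence, the $|j_{ab}|$ are non-zero and multiplicatively independent.

Let the integers $d_{ab}$ be fixed and not all zero. For large $p$, we have $\prod j_{ab}^{d_{ab}}\not\equiv\pm1\pmod{p^2}$, so the average of $\prod\psi(j_{ab})^{d_{ab}}$ over the even characters vanishes. By Weyl's criterion, the tuples $(\psi(j_{ab}))$ become equidistributed. Only a fraction $1/p$ of the even characters is imprimitive. Thus, a primitive one can make each $\psi(j_{ab})$ approach a $j_{ab}$-th root of $\omega_{ab}$, which proves Eq.~(\ref{eq_phases}).

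We also need the classical evaluation of the Gauss sums $g(\psi^j)=\sum_{s\bmod p^2}\psi^j(s)e(s/p^2)$ \cite{Odoni}. As $\psi$ is primitive, $\psi(1+pt)=e(-ct/p)$ for an integer $c$ prime to $p$. For $p\nmid j$, the character $\psi^j$ is primitive too. Writing $s=s_0(1+pt)$, the sum over $t$ vanishes unless $s_0\equiv jc\pmod p$. Therefore,
\begin{equation}\label{eq_gauss}
 g(\psi^j)=p\,\psi(j)^j\,\zeta^j,\qquad\zeta=\psi(c)\,e(c/p^2).
\end{equation}

\subsection*{Wave superposition -- Controlling a function and its transform}
\emph{Let $\rho$ and $\nu$ be as in the Theorem. For all large $N$, there is a real, even function $h$ on $\Z_N$ with values in $(1-\delta)[-\rho,1-\rho]$ such that the numbers $\widehat h(n)/\sqrt N$ lie in $[-\beta,\alpha]$, their empirical law is within $O(\delta)$ of $\nu$, and $\widehat h(0)=o(\sqrt N)$.}

\subsubsection*{Definition of $h$.}
Take an auxiliary polynomial $(F,\cA,w)$ for the law with mass $\rho$ at $1-\rho$ and mass $1-\rho$ at $-\rho$. Take another one, $(G,\cB,v)$, for $\nu$. Both laws have variance $\sigma^2$. Let $\cA_+=\{a:a\cdot w>0\}$ and $\cB_+=\{b:b\cdot v>0\}$. Let $L=\sigma^2+O(\delta)$ be the larger of $\sum_\cA|a\cdot w|$ and $\sum_\cB|b\cdot v|$. For a large fixed $P\ge\delta^{-2}$, put
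$$\eta=\frac{1-\delta}{LP},\qquad \ell_b=\eta\,b\cdot v,\qquad \ell'_a=\eta\,a\cdot w,\qquad
 \gamma_b=\frac{|G_b|}{\sqrt{|b\cdot v|}},\qquad\gamma'_a=\frac{|F_a|}{\sqrt{|a\cdot w|}} .$$
By Eq.~(\ref{eq_profile}), $\gamma_b,\gamma'_a\in[0,1]$. The packing result gives $u_1,\dots,u_P$ such that the \emph{position arcs}, with centres $b\cdot u_i$ and lengths $|\ell_b|$, are disjoint. It also gives $u'_1,\dots,u'_P$ such that the \emph{mode arcs}, with centres $a\cdot u'_i$ and lengths $|\ell'_a|$, are disjoint. No arc contains $0$, because each is disjoint from its mirror image.

Fix $V$ as above and a cutoff with $\int\phi^2\ge1-\delta$. Define
$$c_{ab}=\gamma_bF_a\quad(b\in\cB_+),\qquad c_{ab}=\gamma_b\overline{F_a}\quad(b\notin\cB_+).$$
Since $|c_{ab}|\,|\ell_b/\ell'_a|^{1/2}=\gamma'_a|G_b|$, we can choose unit numbers $\omega_{ab}$ with
\begin{equation}\label{eq_match}
 c_{ab}\,|\ell_b/\ell'_a|^{1/2}\,e(1/8)\,\omega_{ab}=\gamma'_aG_b,\qquad(a,b)\in\cA_+\times\cB_+ .
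\end{equation}

None of these choices depends on $N$. For large $N$, pick a prime $p\in(N^{1/5},N^{1/3})$ that does not divide $N$. This is possible because $N$ has at most four prime factors above $N^{1/5}$. Let $Q=p^2$, and choose $\psi$ as in Eq.~(\ref{eq_phases}). Let $X_1,\dots,X_P$ be real matrices of the same shape as $V$, to be chosen below. For real $s$, define
\begin{equation}\label{eq_wave}
 H_{iab}(s)=\phi(t)\,e\!\left(a^\top X_ib+\frac NQ\,\ell_b\Big[t\,a\cdot u'_i+\tfrac12t^2\ell'_a\Big]\right),
 \qquad t=\frac{s/N-b\cdot u_i}{\ell_b},
\end{equation}
and set
\begin{equation}\label{eq_h}
 h(x)=\sum_{i=1}^P\sum_{a\in\cA}\sum_{b\in\cB}c_{ab}\sum_{s\equiv x\ (\mathrm{mod}\ N)}\psi^{j_{ab}}(s)\,H_{iab}(s).
\end{equation}
The substitution $(a,b,s)\to(-a,-b,-s)$ leaves each term unchanged, so $h$ is even.

\subsubsection*{Values of $h$.}
The position arcs are disjoint. Thus, for each $x$, at most one triple $(i,b,s)$ has $\phi(t)\ne0$. If there is none, or if $p\mid s$, then $h(x)=0$. Otherwise, write $\psi(s)=e(\theta')$. All phases in Eq.~(\ref{eq_h}) are linear in $a$, and summing over $a$ gives
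$$h(x)=\gamma_b\,\phi(t)\,F(\pm\Theta'),\qquad
 \Theta'=(X_i+\theta'V)b+\frac NQ\,\ell_b\Big[t\,u'_i+\tfrac12\eta t^2w\Big],$$
with the sign of $b\cdot v$. Hence, $h$ is real and has the claimed range.

\subsubsection*{Values of $\widehat h$.}
A primitive character $\Psi$ modulo $Q$ satisfies $\Psi(s)=Q^{-1}g(\Psi)\sum_{r\bmod Q}\overline\Psi(r)e(-rs/Q)$. Let $H$ be smooth and compactly supported, with $\widehat H(\omega)=\int H(s)e(-\omega s)\,ds$. Poisson summation and the substitution $s'=Qn+Nr$ give
\begin{equation}\label{eq_poisson}
 \sum_{s\in\Z}\Psi(s)H(s)e(-ns/N)=\frac{g(\Psi)\Psi(N)}{Q}\sum_{s'\equiv Qn\ (\mathrm{mod}\ N)}\overline\Psi(s')\,\widehat H\!\left(\frac{s'}{NQ}\right).
\end{equation}
Put $\tau=(s'/N-a\cdot u'_i)/\ell'_a$ and $\kappa=N\ell'_a\ell_b/Q$. Changing variables from $s$ to $t$ in Eq.~(\ref{eq_wave}),
$$\widehat H_{iab}\!\left(\frac{s'}{NQ}\right)=N|\ell_b|\;e\!\left(a^\top X_ib-\frac{s'}{Q}\,b\cdot u_i\right)
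 \int\phi(t)\,e\!\left(\tfrac12\kappa t^2-\kappa\tau t\right)dt .$$
We apply Eq.~(\ref{eq_sp}), noting that $N|\ell_b|/\sqrt{|\kappa|}=\sqrt{NQ}\,|\ell_b/\ell'_a|^{1/2}$. In Eq.~(\ref{eq_poisson}), $\tau$ runs through a progression of step $1/|\ell'_a|>1$. Hence, the remainders $R$ add up to $O(Q/N)=o(1)$. Using Eq.~(\ref{eq_gauss}), we obtain, uniformly in $n$ and in the $X_i$,
\begin{equation}\label{eq_hhat}
 \frac{\widehat h(n)}{\sqrt N}=\sum_{i,a}\ \sum_{\substack{s'\equiv Qn\ (\mathrm{mod}\ N)\\ p\,\nmid\, s'}}\phi(\tau)\sum_{b\in\cB}c'_{ab}\,e(b\cdot\Theta)+o(1).
\end{equation}
Here, with $e(\theta)=\zeta\,\psi(N)\overline\psi(s')$,
$$c'_{ab}=c_{ab}\left|\frac{\ell_b}{\ell'_a}\right|^{1/2}e\!\left(\tfrac18\sgn(\ell'_a\ell_b)\right)\psi(j_{ab})^{j_{ab}},\qquad
 \Theta=(X_i+\theta V)^\top a-\frac{s'}{Q}u_i-\frac{N\eta\ell'_a\tau^2}{2Q}\,v .$$
We note that $\Theta$ does not depend on $b$.

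By Eqs.~(\ref{eq_phases}) and (\ref{eq_match}), $c'_{ab}=\gamma'_aG_b+o(1)$ on $\cA_+\times\cB_+$. Changing the sign of either $a$ or $b$ conjugates each factor of $c'_{ab}$. Therefore, the sum over $b$ in Eq.~(\ref{eq_hhat}) is $\gamma'_aG(\pm\Theta)+o(1)$, with the sign of $a\cdot w$.

The mode arcs are disjoint, so at most one triple $(i,a,s')$ in Eq.~(\ref{eq_hhat}) has $\phi(\tau)\neq0$. If there is one, put $E_n=\gamma'_a\phi(\tau)$ and $\Theta_n=\pm\Theta$. Otherwise, put $E_n=0$ and let $\Theta_n$ be an independent uniform point of the torus. Then
\begin{equation}\label{eq_envelope}
 \widehat h(n)/\sqrt N=E_n\,G(\Theta_n)+o(1),\qquad0\le E_n\le1,\qquad E_0=0 .
\end{equation}
This gives the claimed range of $\widehat h$ for large $N$, and $\widehat h(0)=o(\sqrt N)$.

\subsubsection*{Law of $\widehat h$.}
Since $Q$ is prime to $N$, the variable $s'$ visits every integer once as $n$ runs over $\Z_N$. The multiples of $p$ have vanishing density, so Riemann sums give
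$$\frac1N\sum_nE_n^2\to P\sum_a\gamma_a'^2|\ell'_a|\int\phi^2=\frac{1-\delta}{L}\sum_a|F_a|^2\int\phi^2=1-O(\delta).$$
As $1-E_n\le1-E_n^2$, removing $E_n$ from Eq.~(\ref{eq_envelope}) changes the empirical law by $O(\delta)$.

Now let the entries of the $X_i$ be independent and uniform in $[0,1]$. Each $\Theta_n$ is uniform on the torus, because $a$ is a non-zero integer vector. The $\Theta_n$ belonging to different $i$ are independent. For large $N$, at most $N/P$ of them belong to any one $i$. At each point, the empirical distribution function of the $G(\Theta_n)$ thus has variance at most $1/P\le\delta^2$, and its mean is the distribution function of $G$. The expected distance between the two laws is at most $(\alpha+\beta)\delta$. Hence, for some choice of the $X_i$, the law of $\widehat h/\sqrt N$ is within $O(\delta)$ of $\nu$.

\subsection*{Rounding -- Proof of the Theorem}
Let $W(x)=k/N+h(x)$. For large $N$, this even function takes values in $[0,1]$. Also, $\widehat W(n)=\widehat h(n)$ for $n\ne0$, and $\widehat W(0)=k+o(\sqrt N)$. Parseval's identity and the law of $\widehat h$ give $\sum_xh(x)^2=(\sigma^2+O(\delta))N$. Therefore,
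\begin{equation}\label{eq_defect}
 \sum_xW(x)[1-W(x)]=k\left(1-\frac kN\right)+\left(1-\frac{2k}N\right)\widehat h(0)-\sum_xh(x)^2=O(\delta N).
\end{equation}

We use Spencer's theorem \cite[Theorem 7]{Spencer}. It states that for any $N\times r$ matrix with $r\le N$ and entries in $[-1,1]$, there are signs for the columns such that every signed row sum has modulus at most $K\sqrt{r\log(2N/r)}$, with $K$ absolute. This bound is $O((rN)^{1/4})$. We apply it to columns of the matrix $\cos(2\pi nx/N)$, with $n\in\Z_N$ and $1\le x<N/2$, by rounding one binary digit at a time \cite{LSV}. The points $x=0$ and $x=N/2$ contribute only $O(1)$ to $\widehat W$.

First, round each $W(x)$ to the nearest multiple of $2^{-J}$, where $2^J\ge N$. This changes every $\widehat W(n)$, and the defect $\Delta=\sum_{1\le x<N/2}W(x)[1-W(x)]$, by $O(1)$. By Eq.~(\ref{eq_defect}), $\Delta=O(\delta N)$.

Next, for $l=J,\dots,1$, let $r_l$ be the number of values that are odd multiples of $2^{-l}$. Each contributes at least $2^{-l-1}$ to the defect, so $r_l\le2^{l+1}\Delta$. Move these values by $\pm2^{-l}$, using either Spencer's signs or their opposites. They stay in $[0,1]$ and become multiples of $2^{1-l}$. By concavity, one of the two choices does not increase $\Delta$, and we take it. At the end, all values are $0$ or $1$, and each $\widehat W(n)$ has changed by
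$$O\Big(1+\sum_{l\ge1}2^{-l}\big(2^{l}\delta N^2\big)^{1/4}\Big)=O\big(\delta^{1/4}\sqrt N\big).$$

Let $S$ consist of the pairs $\pm x$ whose value is $1$, together with $N/2$ if $k$ is odd. The mode $n=0$ shows that $|S|=k+O(\delta^{1/4}\sqrt N)$. Adding or deleting $O(\delta^{1/4}\sqrt N)$ pairs makes $|S|=k$, and changes each Fourier coefficient by the same order. The resulting cyclic graph has
$$\mu_n=\widehat h(n)/\sqrt N+O(\delta^{1/4})\qquad\text{for all }n\ne0 .$$
Thus, for every small $\delta$ and all large $N$, the $\mu_n$ lie within $O(\delta^{1/4})$ of $[-\beta,\alpha]$, and their law is within $O(\delta^{1/4})$ of $\nu$.

Finally, let $\delta\to0$ slowly enough with $N$. We obtain weak convergence to $\nu$, with $\limsup\alpha_N\le\alpha$ and $\limsup\beta_N\le\beta$. Since $\alpha$ and $-\beta$ belong to the support of $\nu$, weak convergence also gives $\liminf\alpha_N\ge\alpha$ and $\liminf\beta_N\ge\beta$. This is Eq.~(\ref{eq_edges}), and the Theorem is proved.

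\end{document}
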